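# A short proof of log-logarithmic complexity for pruned polar codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Duursma proved that pruned polar codes on a binary erasure channel attain gap to capacity $\varepsilon$ and error probability $\varepsilon$ at block length $\varepsilon^{-5}$, using $O(\log\log(1/\varepsilon))$ operations per information bit. We give a self-contained proof for the same codes. The analysis of polarization reduces to two elementary one-step inequalities, for $\sqrt y$ and for $1/\log(1/y)$, where $y=z(1-z)$ and $z$ is the erasure probability. The same idea gives a self-contained proof of their extension to prime input alphabets.

## 1. Results and previous work

Throughout, $\log$ is to base 2. A channel $W$ has input alphabet $\mathbb F_q$, with $q$ prime, and a finite output alphabet. Write $I(W)\in[0,1]$ for its mutual information under uniform input, in $q$-ary units. For symmetric channels, including the binary erasure channel (BEC), this is the capacity.

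A code has length $N$, rate $R$, and block error probability $P$ for a uniform message. As in [1], the code is fixed in advance and one two-symbol "butterfly" operation takes constant time.

**Theorem 1.** *Let $W$ be a BEC with $I(W)>0$. Let $\mu=5$, or more generally any $\mu>\mu_0:=1/\log(2/\sqrt3)=4.818\ldots$. For every sufficiently small $\varepsilon>0$ there is a pruned polar code with*
$$N=2^{\lfloor\mu\log(1/\varepsilon)\rfloor}\le\varepsilon^{-\mu},\qquad R\ge I(W)-\varepsilon,\qquad P\le\varepsilon,$$
*whose encoder and decoder take time $O(\log\log(1/\varepsilon))$ per information bit.*

**Theorem 2.** *For every prime $q$ there is a constant $\mu=\mu(q)$ such that the same conclusion holds for every $q$-ary-input channel with $I(W)>0$.*

Theorem 1 with $\mu=5$ is the main theorem of Wang and Duursma [1, Theorem 1], where $\varepsilon^{-5}$ is taken to be a power of two. Theorem 2 contains their extension [1, Theorem 11].

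### Previous proofs

Polar codes are due to Arıkan [2], and pruning goes back to [3, 4]. The known log-logarithmic bounds are obtained as follows.

- **Wang and Duursma [1]** import a moderate-deviations theorem [5], which says that all but an exponentially small fraction of the synthetic channels polarize doubly exponentially fast. They use a numerically computed scaling exponent and check a further inequality by interval arithmetic. They note that the moderate-deviations theorem of [6] would also suffice. For prime alphabets they import the strong polarization theory of [7, 8] and add a second phase using optional stopping and Hoeffding's inequality.
- **Hashemi, Mondelli, Fazeli, Vardy, Cioffi and Goldsmith [9]** bound the serial time of simplified successive-cancellation decoding by $(2+o(1))N\log\log N$ on binary symmetric-output channels. Their analysis prunes in several rounds and relies on scaling-exponent estimates for the fraction of unpolarized channels.
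- **Wang's thesis [10]** covers all discrete memoryless channels and, with other kernels, block length exponents approaching 2. Its basic polarization estimate is proved by tracking sets of channels through $\sqrt n$ stages, where $n$ is the depth of the tree.

### What is new

The contribution is the proof. We measure polarization by $g=1/\log(1/y)$. For small $y$, one polarization step roughly squares $y$ or at most doubles it. Squaring halves $g$ and doubling barely changes it, so $g$ contracts on average by about $3/4$.

Markov's inequality for $g$ at threshold $y\approx\delta$ loses only a factor $\log(1/\delta)$. Hence the unpolarized fraction at depth $d$ is $O(\rho^d\log(1/\delta))$ for a constant $\rho<1$, simultaneously for all $d$ and $\delta$. This one bound gives both the rate and the running time.

The proof needs no cited polarization theorem, second phase, concentration inequality, stopping time, or computer calculation. Sections 2 and 3 prove Theorem 1 from the definition of the code. Section 4 is needed only for Theorem 2.

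Two ingredients of Section 3 are borrowed. The contraction of $\sqrt{z(1-z)}$ is classical; see [11, 12]. Mondelli, Hassani and Urbanke [6, Lemma 6] transfer contraction from one potential to another, namely to a small power $y^\alpha$. Markov's inequality for a power loses $\delta^{-\alpha}$, which by itself gives only logarithmic complexity. To my knowledge, transferring contraction to the reciprocal logarithm is new.

## 2. The code

This section is the standard bookkeeping of [1, 2], included with proof.

**The transform.** Given a channel $w$, let $U,V\in\mathbb F_q$ be independent and uniform. Send $U+V$ and $V$ through independent copies of $w$, with outputs $Y$ and $Y'$. Define
$$w^-:U\mapsto(Y,Y'),\qquad w^+:V\mapsto(Y,Y',U).$$
The chain rule gives
$$I(w^-)+I(w^+)=2I(w).\tag{1}$$
Let $p$ be the posterior distribution of $U+V$ given $Y$, and $p'$ that of $V$ given $Y'$. These are independent, identically distributed random vectors. The posteriors for $w^-$, and for $w^+$ when $U=u$, are
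$$p^-(u)=\sum_v p(u+v)p'(v),\qquad p_u^+(v)=\frac{p(u+v)p'(v)}{p^-(u)}.\tag{2}$$

The Bhattacharyya parameter is the following sum over ordered pairs:
$$Z(w)=\mathbb E\sum_{x\ne x'}\sqrt{p(x)p(x')}.$$
Guessing a most likely input $x^*$ fails with probability at most $Z(w)$, because $p(x)\le\sqrt{p(x)p(x^*)}$.

A BEC with erasure probability $z$ has $Z=z$ and $I=1-z$. Its child $w^-$ erases when either output is erased, and $w^+$ erases when both are. So the children are BECs with erasure probabilities $2z-z^2$ and $z^2$.

**The tree.** Fix $N=2^n$ and $0<\delta<1/2$. Call $w$ *unsettled* if $Z(w)>\delta$ and $I(w)>\delta$. Starting from the root $W$, give a node $w$ the children $w^-,w^+$ exactly when it is unsettled and has depth less than $n$. Leaves with $Z\le\delta$ are *information leaves*, and the other leaves are *frozen*. On the BEC, with $\delta=\varepsilon/N$, this is exactly the construction of [1].

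**Encoding.** A node at depth $d$ carries a vector of $2^{n-d}$ symbols. Information leaves carry the message, and frozen leaves carry fixed symbols. A node whose minus and plus children carry $\mathbf u$ and $\mathbf v$ carries $(\mathbf u+\mathbf v,\mathbf v)$. The root's vector is transmitted.

**Decoding.** A node receives one posterior per coordinate and returns an estimate of its vector.

- A frozen leaf returns its fixed symbols.
- An information leaf returns a most likely symbol in each coordinate.
- An internal node computes the posteriors $p^-$ by (2) and gets $\hat{\mathbf u}$ from its minus child. It uses $\hat{\mathbf u}$ to compute the posteriors $p^+$, gets $\hat{\mathbf v}$ from its plus child, and returns $(\hat{\mathbf u}+\hat{\mathbf v},\hat{\mathbf v})$.

A zero denominator in (2) can occur only after a wrong decision, and the decoder then declares failure. On the BEC, (2) is a table lookup on $\{0,1,?\}$.

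Let $W_0=W$, and let $W_{d+1}$ be $W_d^-$ or $W_d^+$ according to a fair coin, with no pruning. Put
$$a_d=\Pr(W_d\text{ is unsettled}).$$

**Proposition 3.** *Suppose $a_d\le A\rho^d$ for all $d\ge0$, where $A\ge2$ and $0<\rho<1$. Then, for some choice of frozen symbols,*
$$P\le N\delta,\qquad R\ge I(W)-\delta-A\rho^n,$$
*and encoding and decoding take time $O(N\log A)$. The implied constant depends only on $q$ and $\rho$.*

*Proof.* **Error.** Draw all leaf symbols independently and uniformly, and reveal the frozen ones to the decoder. Every node's vector is then uniform, since $(\mathbf u,\mathbf v)\mapsto(\mathbf u+\mathbf v,\mathbf v)$ is a bijection.

Consider an aided decoder that always uses the true $\mathbf u$ in place of $\hat{\mathbf u}$. By induction from the root, each node $w$ receives the posteriors of independent uses of $w$. So each information symbol is guessed wrongly with probability at most $\delta$. The real decoder agrees with the aided one until the first wrong guess. The union bound gives $P\le N\delta$ on average over the frozen symbols, and hence for some choice of them. On the BEC every choice works, because the aided decoder's erasures do not depend on the symbols sent.

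**Rate.** Give a leaf at depth $d$ the weight $2^{-d}$. The weights sum to 1, and by (1) the weighted sum of $I(w)$ over the leaves is $I(W)$. Information leaves have total weight $R$. Frozen leaves with $I\le\delta$ contribute at most $\delta$ to the sum. All other leaves are unsettled, so they lie at depth $n$ and have total weight at most $a_n$. Thus $I(W)\le R+\delta+a_n$.

**Time.** The leaves cost $O(N)$ in total. At depth $d$ there are at most $2^da_d$ internal nodes, each costing $O(2^{n-d})$. The total is $O(N+N\sum_d a_d)$, and
$$\sum_{d\ge0}a_d\le\sum_{d\ge0}\min\{1,A\rho^d\}\le\left\lceil\frac{\log A}{\log(1/\rho)}\right\rceil+\frac1{1-\rho}.\qquad\blacksquare$$

## 3. Proof of Theorem 1

For a function $f$ of channels, write $Tf(w)=\frac12\bigl(f(w^-)+f(w^+)\bigr)$. Then $\mathbb E f(W_{d+1})=\mathbb E\,Tf(W_d)$.

**Lemma 4.** *For every BEC, every $d\ge0$ and every $0<\delta<1/2$,*
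$$a_d\le300\,\log(2/\delta)\,\rho^d,\qquad\text{where }\rho=\sqrt3/2.$$

*Proof.* For a BEC with erasure probability $z$, put
$$y=z(1-z),\qquad L=\log(1/y),\qquad h=\sqrt y,\qquad g=1/L,$$
with $g=0$ when $y=0$. Since $y\le1/4$, we have $L\ge2$ and $g,h\le1/2$. We claim that
$$Th\le\rho h,\qquad Tg\le\tfrac56\,g+16h.\tag{3}$$

The values of $y$ at the two children are
$$y\cdot z(1+z)\qquad\text{and}\qquad y\cdot(1-z)(2-z).$$
Both vanish if $y=0$, and they are exchanged by $z\mapsto1-z$. So we may assume $0<z\le1/2$. By Cauchy–Schwarz,
$$\sqrt{z(1+z)}+\sqrt{(1-z)(2-z)}\le\sqrt{z+(1-z)}\,\sqrt{(1+z)+(2-z)}=\sqrt3.$$
This is the first inequality in (3).

The two child values are at most $z^2\le(2y)^2$ and $2y$, respectively. Hence
$$Tg\le\frac12\left(\frac1{2(L-1)}+\frac1{L-1}\right)=\frac3{4(L-1)}.$$
If $L\ge10$, this is at most $5/(6L)=\frac56g$. If $L<10$, then $h>1/32$, so $Tg\le1/2<16h$. This proves (3).

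The first inequality in (3) gives $\mathbb Eh(W_d)\le\rho^d/2$. The second then gives
$$\mathbb Eg(W_{d+1})\le\tfrac56\,\mathbb Eg(W_d)+8\rho^d.$$
Since $\frac56\cdot300+8=258<300\rho$, induction yields $\mathbb Eg(W_d)\le300\rho^d$.

An unsettled BEC has $\delta<z<1-\delta$. Therefore $y>\delta/2$ and $g>1/\log(2/\delta)$. Markov's inequality finishes the proof. $\blacksquare$

*Proof of Theorem 1.* Note that $\mu_0=1/\log(1/\rho)$, and $\mu_0<5$ because $\rho^{10}=243/1024<1/4$. Take
$$n=\lfloor\mu\log(1/\varepsilon)\rfloor,\qquad\delta=\varepsilon/N.$$
By Lemma 4, Proposition 3 applies with $A=300\log(2/\delta)=O(\log(1/\varepsilon))$. It gives $P\le\varepsilon$ and total time $O(N\log\log(1/\varepsilon))$. Since $\rho^n=N^{-1/\mu_0}=O(\varepsilon^{\mu/\mu_0})$ and $\mu>\mu_0$, it also gives
$$I(W)-R\le\varepsilon/N+O\bigl(\varepsilon^{\mu/\mu_0}\log(1/\varepsilon)\bigr)=o(\varepsilon).$$
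For small $\varepsilon$ we therefore have $R\ge I(W)-\varepsilon\ge I(W)/2$. Dividing the total time by $NR$ gives the bound per information bit. $\blacksquare$

## 4. Proof of Theorem 2

For a general channel, $Z$ measures closeness to a perfect channel. To measure closeness to a useless one we use a Fourier parameter, following Mori and Tanaka [13]. Let $\omega=e^{2\pi i/q}$ and $\hat f(k)=\sum_xf(x)\omega^{kx}$, and put
$$S(w)=\mathbb E\sum_{k\ne0}|\hat p(k)|.$$
Thus $1+Z=\mathbb E\bigl(\sum_x\sqrt{p(x)}\bigr)^2$ and $1+S=\mathbb E\|\hat p\|_1$. Write $Z^\pm=Z(w^\pm)$ and $S^\pm=S(w^\pm)$, and let
$$\Delta=I(w)-I(w^-)=I(w^+)-I(w).$$

The next lemma collects one-step estimates of familiar types; compare [13, 14]. Part (c) is a crude version of the entropy gain studied by Guruswami and Velingker [15]. We do not need their sharp inequality.

**Lemma 5.** *Every channel with prime input size $q$ satisfies:*

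- **(a)** $1-I\le2Z$ and $I\le2S$.
- **(b)** $Z^+\le Z^2$, $\;1+Z^-\le(1+Z)^2$, $\;S^-\le S^2$, and $\;1+S^+\le(1+S)^2$.
- **(c)** $\Delta\ge q^{-9}(ZS)^2$.

*Proof.* Let $H$ denote entropy in nats, so that $(1-I)\ln q=\mathbb EH(p)$.

(a) Jensen's inequality, the bound $\ln t\le t-1$, and Parseval's identity give
$$H(p)\le2\ln\sum_x\sqrt{p(x)}\le\Bigl(\sum_x\sqrt{p(x)}\Bigr)^2-1,$$
$$\ln q-H(p)=\sum_xp(x)\ln\bigl(qp(x)\bigr)\le q\sum_xp(x)^2-1=\sum_{k\ne0}|\hat p(k)|^2.$$
Take expectations, and use $|\hat p(k)|\le1$ and $\ln q>1/2$.

(b) Put $f_u(v)=p(u+v)p'(v)$. Given $(Y,Y')$, the event $U=u$ has probability $p^-(u)$, which cancels the denominator in (2). Therefore
$$Z^+=\mathbb E\sum_{v\ne v'}\sqrt{p'(v)p'(v')}\sum_u\sqrt{p(u+v)p(u+v')},\qquad 1+S^+=\mathbb E\sum_u\|\hat f_u\|_1.$$
Each of the four bounds now follows from the independence of $p$ and $p'$.

- The inner sum in $Z^+$ is at most $\sum_{x\ne x'}\sqrt{p(x)p(x')}$. This gives $Z^+\le Z^2$.
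- We have $\sum_u\sqrt{p^-(u)}\le\sum_{u,v}\sqrt{f_u(v)}=\bigl(\sum_x\sqrt{p(x)}\bigr)\bigl(\sum_v\sqrt{p'(v)}\bigr)$. Squaring gives $1+Z^-\le(1+Z)^2$.
- We have $|\widehat{p^-}(k)|=|\hat p(k)|\,|\widehat{p'}(k)|$. This gives $S^-\le S^2$.
- Fourier inversion gives $\hat f_u(k)=\frac1q\sum_j\omega^{-ju}\hat p(j)\widehat{p'}(k-j)$. So $\sum_u\|\hat f_u\|_1\le\|\hat p\|_1\|\widehat{p'}\|_1$, which gives $1+S^+\le(1+S)^2$.

(c) Fix $p,p'$ and let $p_v=p(\cdot+v)$. Since $p^-=\sum_vp'(v)p_v$ and $H(p_v)=H(p)$, Pinsker's inequality gives
$$D:=H(p^-)-H(p)=\sum_vp'(v)\,\mathrm{KL}(p_v\,\|\,p^-)\ge\frac12\sum_vp'(v)\|p_v-p^-\|_1^2.$$
In particular $\sqrt{p'(v)}\,\|p_v-p^-\|_1\le\sqrt{2D}$ for each $v$. By the triangle inequality,
$$\sqrt{p'(v)p'(v')}\,\|p_v-p_{v'}\|_1\le2\sqrt{2D}.$$

Let $v\ne v'$ and $k\ne0$. Because $q$ is prime, $\omega^{-kv}$ and $\omega^{-kv'}$ are distinct $q$th roots of unity. Their distance is at least $2\sin(\pi/q)\ge4/q$, so
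$$\|p_v-p_{v'}\|_1\ge|\hat p_v(k)-\hat p_{v'}(k)|=|\omega^{-kv}-\omega^{-kv'}|\,|\hat p(k)|\ge\frac4q|\hat p(k)|.$$
The last two displays give $\sqrt{p'(v)p'(v')}\,|\hat p(k)|\le q\sqrt D$. Sum over the fewer than $q^3$ triples $(v,v',k)$ and take expectations:
$$ZS\le q^4\,\mathbb E\sqrt D\le q^4\sqrt{\mathbb ED}=q^4\sqrt{\Delta\ln q}.$$
Since $\ln q\le q$, (c) follows. $\blacksquare$

**Lemma 6.** *Put $K=2^{112}q^{18}$ and $\rho=1-1/(6+12K)$. For every channel with prime input size $q$, every $d\ge0$ and every $0<\delta<1/2$,*
$$a_d\le K\log(2/\delta)\,\rho^d.$$

*Proof.* Put
$$y=\min\{Z,S,1/4\},\qquad L=\log(1/y),\qquad g=1/L,\qquad h=I(1-I),$$
again with $g=0$ when $y=0$. The children have mutual informations $I\pm\Delta$, so
$$Th=h-\Delta^2.\tag{4}$$
We claim that
$$Tg\le\tfrac56\,g+K\Delta^2.\tag{5}$$

If $y\le2^{-14}$, then $y$ equals $Z$ or $S$. By Lemma 5(b), the value of $y$ is at most $y^2$ at one child and at most $2y+y^2\le4y$ at the other. This settles the case $y=0$. For $y>0$, since $L\ge14$, it gives
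$$Tg\le\frac12\left(\frac1{2L}+\frac1{L-2}\right)\le\frac5{6L}.$$
If $y>2^{-14}$, then $ZS>2^{-28}$, and Lemma 5(c) gives $K\Delta^2\ge1\ge Tg$. This proves (5).

Let $\Phi=g+Kh$. By (4) and (5), $T\Phi\le\Phi-g/6$. Lemma 5(a) and the bound $\log(1/y)\le1/y$ give
$$h\le\min\{1-I,\;I,\;1/4\}\le2y\le2g.$$
Hence $\Phi\le(1+2K)g$, and so $T\Phi\le\rho\Phi$. Since $\Phi\le\frac12+\frac K4\le K$, we obtain
$$\mathbb Eg(W_d)\le\mathbb E\Phi(W_d)\le K\rho^d.$$

An unsettled channel has $Z>\delta$ and $S\ge I/2>\delta/2$. Therefore $y>\delta/2$ and $g>1/\log(2/\delta)$. Markov's inequality finishes the proof. $\blacksquare$

*Proof of Theorem 2.* Take $\rho$ from Lemma 6 and any $\mu>1/\log(1/\rho)$. Repeat the proof of Theorem 1 with $\mu_0=1/\log(1/\rho)$ and $A=K\log(2/\delta)$. $\blacksquare$

## 5. Two remarks

**Arbitrary lengths.** Let $N$ be any large integer and put $\varepsilon=N^{-1/\mu}$. Write $N$ as a sum of distinct powers $2^j$, and use one code of each length $2^j$, all with $\delta=\varepsilon/N$. The error probabilities sum to at most $\varepsilon$, and the times sum to $O(N\log A)$. Since $2\rho>1$, the gap $I(W)-R$ is at most
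$$\delta+\frac AN\sum_{j\le\log N}(2\rho)^j=\delta+O\bigl(A\rho^{\log N}\bigr)=o(\varepsilon).$$
So $N=\varepsilon^{-\mu}$ can be met exactly for every large integer $N$.

**Smaller error.** Lemmas 4 and 6 hold for every $\delta\in(0,1/2)$. For fixed $t\ge1$, take $\delta=2^{-(\log N)^t}/N$. Then $A=O((\log N)^t)$. Both theorems therefore hold with $P\le2^{-(\log N)^t}$, with the same rate guarantee and the same order of complexity. This recovers, for these codes, the quasi-polynomial error decay obtained in [10].
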